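\documentclass[letterpaper]{article}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Krm}{\mathrm{K}}
\newcommand{\Mrm}{\mathrm{M}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tor}{Tor}

\title{An elementary proof of the fibrewise classification of localizing
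subcategories for representations of small categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau and Stevenson that a localizing
subcategory of $\D(RC)$, for $C$ a small category and $R$ a commutative
noetherian ring, amounts to a choice of one localizing subcategory over each
residue field of $R$. A single lemma on killing homology replaces local
cohomology, the local-to-global principle and Neeman's classification. We also
repair the original statement and proof, which rely on a splitting that can fail
in mixed characteristic.

\paragraph{Mathematics Subject Classification 2020}
Primary: 16E35, 18G80. Secondary: 13D09.
\end{abstract}

\section{Introduction}

The triangulated subcategories of a derived category that are stable under
arbitrary coproducts are called localizing. They record which complexes can be
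built from which others using cones and sums, and it is a basic problem to list
them. The model answer is due to Neeman~\cite{Ne}: over a commutative noetherian
ring $R$, the localizing subcategories of $\D(R)$ correspond to the subsets of
$\Spec R$.

Antieau and Stevenson~\cite{AS} found a relative version for the derived category
$\D(RC)$ of representations of a small category $C$. For a prime $p$ with residue
field $k(p)$, write $i_p^*\colon\D(RC)\to\D(k(p)C)$ for derived base change. Let
$\Lscr\to\Spec R$ have as its fibre over $p$ the class of localizing
subcategories of $\D(k(p)C)$. A section $l$ is thus a choice of such a
subcategory $l(p)$ for each $p$, and sections are ordered by pointwise inclusion.
We write $\langle-\rangle$ for the localizing subcategory generated by a class of
objects. Our purpose is to give a simple proof of their main
result~\cite[Corollary~4.3]{AS}.

\begin{theorem*}[\ref{thm:main}]
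For every commutative noetherian ring $R$ and small category $C$, the formulas
\[
f(\Lrm)(p)=\langle i_p^*\Lrm\rangle,\qquad
g(l)=\{X\in\D(RC)\mid i_p^*X\in l(p)\text{ for all }p\}
\]
define mutually inverse lattice isomorphisms
\[
\{\text{localizing subcategories of }\D(RC)\}
\ \underset{g}{\overset{f}{\rightleftarrows}}\
\{\text{sections of }\Lscr\to\Spec R\}.
\]
\end{theorem*}

This differs from the printed statement in one respect. In~\cite{AS} the value
$f(\Lrm)(p)$ is $\add(i_p^*\Lrm)$, the closure of $i_p^*\Lrm$ under summands. The
two formulas agree whenever the printed one gives a localizing subcategory, and
it does so if $R_p$ contains a field (Remark~\ref{rem:add}). However, it does not
for $R=\ZZ$ and $C$ cyclic of order five (Example~\ref{ex:add}), so the change is
necessary. The cause is a splitting, \cite[Lemma~3.7]{AS}, which holds in
$\D(RC)$ but is used in $\D(k(p)C)$, where it can fail. The proof in~\cite{AS}
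that $f$ is surjective depends on the same splitting.

The argument of~\cite{AS} passes through the local cohomology objects
$\Gamma_pR$ and quotes two substantial results: the local-to-global principle
\cite[Theorem~6.9]{St} and Neeman's classification. Gnedin, Iyengar and Krause
\cite[\S3]{GIK} use the same two inputs to prove the injectivity of $f$ for finite
projective algebras; see~\cite{BIKP} for a variant. What these inputs really
supply is that the residue fields generate $\D(R)$. Recent direct proofs of that
fact are due to Alonso, Jerem\'ias and Loureiro \cite[\S3]{AJL}, by local
cohomology and Zorn's lemma, and to Balchin, G\'omez and Stevenson
\cite[Theorem~2.1]{BGS}, by transfinite induction along the Gabriel filtration.

We use none of these results, and no supports, Bousfield localization or
uncountable filtrations. Everything comes from Lemma~\ref{lem:kill}, which says
that a complex lies in $\Lrm$ if its homology can be killed, over and over, by
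objects of $\Lrm$. It shows that $f(\Lrm)(p)$ is just the preimage of $\Lrm$ under
restriction of scalars, and it reduces generation by the residue fields to a few
lines of noetherian induction. Together these give $gf=\mathrm{id}$. For
$fg=\mathrm{id}$ we replace the faulty splitting by the snake lemma over a
discrete valuation ring. This step uses Cohen's theorem on coefficient rings, the
only result we quote beyond basic homological and commutative algebra. The whole
proof is in Sections~\ref{sec:general} and~\ref{sec:proof}. The examples in
Section~\ref{sec:examples} serve only to justify the form of the statement.

Several ingredients are old. The tower in Lemma~\ref{lem:kill} is the familiar
cellular or ghost tower; compare \cite{BN,Ch}. Lemma~\ref{lem:tensor} is well
known and appears as \cite[Lemma~3.3]{AS}. Lemma~\ref{lem:restrict} is a relative
form of the fact that the left adjoint of a conservative functor preserves
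generation, as in \cite[Lemma~3.3]{JS}. In Proposition~\ref{prop:generate}, the
primality of a maximal counterexample is a classical device (see~\cite{LR}), and
the comparison of $R/p$ with $k(p)$ is standard and is also used in~\cite{BGS}.
Our contribution is the reduction of the theorem to one lemma, together with
Proposition~\ref{prop:fibre} and the two examples. We cite~\cite{AS} by the
numbering of its arXiv version.

\section{Preliminaries on base change}

Fix a small category $C$. For a commutative ring $R$, an \emph{$RC$-module} is a
contravariant functor from $C$ to $R$-modules, and $\D(RC)$ is the unbounded
derived category of these. Taking $C$ to be a point gives $\D(R)$. Complexes are
indexed homologically, with differential $\partial$, and all classes of objects
are closed under isomorphism.

Every complex $X$ has a \emph{semi-free resolution} $P\to X$
\cite[\S3.1]{Ke}. This is a quasi-isomorphism in which $P$ is the union of a
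sequence of subcomplexes, starting from $0$, whose successive quotients are sums
of suspensions of representable modules. After adding a contractible summand we
may take it to be surjective. Every morphism out of $P$ in $\D(RC)$ is
represented by a chain map, uniquely up to homotopy. The values of $P$ are
semi-free complexes of $R$-modules, so $E\lotimes_RX=E\otimes_RP$ defines an exact
functor of $E\in\D(R)$ that preserves coproducts.

A homomorphism $\phi\colon R\to S$ of commutative rings gives base change and
restriction functors
\[
\phi^*=S\lotimes_R-\colon\D(RC)\to\D(SC),\qquad \phi_*\colon\D(SC)\to\D(RC),
\]
with $\phi^*$ left adjoint to $\phi_*$. Both are exact, preserve coproducts and
respect composition of homomorphisms, and $\phi_*$ leaves homology unchanged. The
preimage of a localizing subcategory under an exact, coproduct preserving functor
is localizing; we use this without comment. We write $i_p\colon R\to k(p)$ for the
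canonical map.

\begin{lemma}\label{lem:disjoint}
If $p\neq q$ are primes of $R$, then $i_q^*i_{p*}Y=0$ for all $Y\in\D(k(p)C)$.
\end{lemma}

\begin{proof}
Take $a\in R$ in exactly one of $p$ and $q$. It acts on the homology of
$k(q)\lotimes_RY$ through either factor, hence both as zero and invertibly.
\end{proof}

\section{Generalities on localizing subcategories}\label{sec:general}

In this section $R$ is any commutative ring and $\Lrm$ is a localizing
subcategory of $\D(RC)$.

\begin{lemma}\label{lem:kill}
Let $\Krm$ be a class of objects of $\D(RC)$. Suppose that each $X\in\Krm$
receives a morphism $P\to X$, with $P\in\Lrm$, which is surjective on homology and
has its cone in $\Krm$. Then $\Krm\subseteq\Lrm$.
\end{lemma}

\begin{proof}
Let $X_0=X\in\Krm$. Given $X_n\in\Krm$, choose $P_n\to X_n$ as in the hypothesis.
Taking $P_n$ semi-free, we may assume this is a chain map; let $X_{n+1}$ be its
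mapping cone. We obtain complexes $X_0\subseteq X_1\subseteq\cdots$ with
$X_{n+1}/X_n=\Sigma P_n$, so every $X_n/X$ lies in $\Lrm$. Each inclusion is zero
on homology, so the union $X_\infty$ is acyclic. The exact sequence
\[
0\longrightarrow\bigoplus_nX_n/X\xrightarrow{\,1-\mathrm{shift}\,}
\bigoplus_nX_n/X\longrightarrow X_\infty/X\longrightarrow0
\]
now shows that $\Sigma X\cong X_\infty/X$ lies in $\Lrm$.
\end{proof}

\begin{lemma}\label{lem:tensor}
If $X\in\Lrm$ and $E\in\D(R)$, then $E\lotimes_RX\in\Lrm$.
\end{lemma}

\begin{proof}
The complexes $E$ with this property form a localizing subcategory of $\D(R)$
containing $R$. Any complex receives a map from a sum of suspensions of $R$ that
is surjective on homology, so Lemma~\ref{lem:kill} applies with $\Krm=\D(R)$.
\end{proof}

\begin{lemma}\label{lem:restrict}
For any homomorphism $\phi\colon R\to S$ of commutative rings,
\[
\langle\phi^*\Lrm\rangle=\{Y\in\D(SC)\mid\phi_*Y\in\Lrm\}.
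\]
\end{lemma}

\begin{proof}
Call the right side $\Krm$. It is localizing, and it contains $\phi^*\Lrm$ by
Lemma~\ref{lem:tensor}, because $\phi_*\phi^*X=S\lotimes_RX$. For $Y\in\Krm$,
consider the counit $\phi^*\phi_*Y\to Y$. Its source lies in
$\phi^*\Lrm\subseteq\Krm$, so its cone lies in $\Krm$. It becomes a split
epimorphism on applying $\phi_*$, so it is surjective on homology.
Lemma~\ref{lem:kill} gives $\Krm\subseteq\langle\phi^*\Lrm\rangle$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

From now on $R$ is noetherian. We need one proposition for each of the composites
$gf$ and $fg$.

\begin{proposition}\label{prop:generate}
Let $\Lrm\subseteq\D(RC)$ be localizing and let $X\in\D(RC)$. If
$k(p)\lotimes_RX\in\Lrm$ for every prime $p$, then $X\in\Lrm$.
\end{proposition}

\begin{proof}
The localizing subcategory $\Mrm=\{E\in\D(R)\mid E\lotimes_RX\in\Lrm\}$ contains
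all residue fields, and we must show that it contains $R$. If not, choose an ideal
$I$ maximal subject to $R/I\notin\Mrm$; note that $I\neq R$. For $a\notin I$, the
last term of
\[
0\longrightarrow R/(I:a)\xrightarrow{\ a\ }R/I\longrightarrow R/(I+Ra)
\longrightarrow0
\]
is in $\Mrm$, so the first is not, and maximality gives $(I:a)=I$. Thus $I$ is a
prime $p$.

Let $T$ be a torsion module over the domain $R/p$. Each $t\in T$ has
$\ann_R(t)\supsetneq p$, so the surjection $\bigoplus_{t\in T}R/\ann_R(t)\to T$
has its source in $\Mrm$. Its kernel is again a torsion $R/p$-module.
Lemma~\ref{lem:kill}, applied to the class of suspensions of such modules, shows
that they all lie in $\Mrm$. In particular the cokernel of
$R/p\hookrightarrow k(p)$ lies in $\Mrm$. So does $k(p)$, and therefore so does
$R/p$, a contradiction.
\end{proof}

We use Cohen's theorem in the following form \cite[Theorems~28.3, 29.1
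and~29.2]{Ma}. \emph{If $S$ is a complete noetherian local ring, there are a
discrete valuation ring $W$ and a local homomorphism $W\to S$ that induces an
isomorphism of residue fields.} (If $S$ contains a field, it has a coefficient
field $k$, and one takes $k[[t]]\to k\subseteq S$. Otherwise $W$ is a Cohen ring.)

\begin{proposition}\label{prop:fibre}
For every prime $p$ and every $Y\in\D(k(p)C)$ we have
$i_p^*i_{p*}Y\in\langle Y\rangle$.
\end{proposition}

\begin{proof}
Put $k=k(p)$ and let $S$ be the completion of $R_p$. Factor $i_p$ as
$R\xrightarrow{\psi}S\xrightarrow{\rho}k$. Since $S$ is flat over $R$ and
$S\otimes_Rk=k$, the counit $\psi^*\psi_*\rho_*Y\to\rho_*Y$ is invertible. Hence
\begin{equation}\label{eq:complete}
i_p^*i_{p*}Y\cong\rho^*\rho_*Y.
\end{equation}
Choose $\phi\colon W\to S$ by Cohen's theorem, so that
$\omega=\rho\phi\colon W\to k$ is reduction modulo a uniformizer $\pi$.

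We first treat $\omega$ in place of $\rho$. Take a surjective semi-free resolution
$P\to\omega_*Y$ over $WC$, with acyclic kernel $\Omega$. Multiplication by $\pi$
is injective on $P$ and $\Omega$ and zero on $Y$, so the snake lemma gives an
exact sequence
\[
0\longrightarrow Y\longrightarrow\Omega/\pi\Omega\longrightarrow P/\pi P
\longrightarrow Y\longrightarrow0
\]
of complexes of $kC$-modules. Here $\Omega/\pi\Omega$ is acyclic, so
$\omega^*\omega_*Y=P/\pi P$ lies in $\langle Y\rangle$.

In other words, $\phi_*(\rho_*Y)$ lies in the localizing subcategory
$\Lrm=\{X\in\D(WC)\mid\omega^*X\in\langle Y\rangle\}$. By
Lemma~\ref{lem:restrict}, $\rho_*Y\in\langle\phi^*\Lrm\rangle$. Applying $\rho^*$
gives $\rho^*\rho_*Y\in\langle\omega^*\Lrm\rangle\subseteq\langle Y\rangle$, and
we conclude by~\eqref{eq:complete}.
\end{proof}

\begin{theorem}\label{thm:main}
The maps $f$ and $g$ are mutually inverse lattice isomorphisms between the
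localizing subcategories of $\D(RC)$ and the sections of $\Lscr\to\Spec R$.
\end{theorem}

\begin{proof}
Both maps are well defined and preserve inclusions, so it is enough to see that
they are inverse. By Lemma~\ref{lem:restrict},
\begin{equation}\label{eq:f}
f(\Lrm)(p)=\{Y\in\D(k(p)C)\mid i_{p*}Y\in\Lrm\}.
\end{equation}

The inclusion $\Lrm\subseteq gf(\Lrm)$ holds by definition. If $X\in gf(\Lrm)$,
then \eqref{eq:f} says that $k(p)\lotimes_RX=i_{p*}i_p^*X$ lies in $\Lrm$ for all
$p$. So $X\in\Lrm$ by Proposition~\ref{prop:generate}.

The inclusion $fg(l)(p)\subseteq l(p)$ also holds by definition. If $Y\in l(p)$,
then $i_{p*}Y\in g(l)$ by Proposition~\ref{prop:fibre} and
Lemma~\ref{lem:disjoint}. So $Y\in fg(l)(p)$ by~\eqref{eq:f}.
\end{proof}

\begin{remark}\label{rem:add}
If $R_p$ contains a field, then $f(\Lrm)(p)=\add(i_p^*\Lrm)$, as printed
in~\cite{AS}. Indeed, the ring homomorphism $\rho$ then has a section $\sigma$, so
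any $Y\in\D(k(p)C)$ is isomorphic to $\rho^*\sigma^*Y$. The counit of an
adjunction splits on objects in the image of the left adjoint, so $Y$ is a summand
of $\rho^*\rho_*Y\cong i_p^*i_{p*}Y$. When $Y\in f(\Lrm)(p)$, the latter object is
in $i_p^*\Lrm$ by~\eqref{eq:f}.
\end{remark}

\begin{remark}\label{rem:flat}
Only Proposition~\ref{prop:fibre}, which changes coefficients from $R$ to $W$,
uses that $RC$ comes from an ordinary category. The rest of the proof of
Theorem~\ref{thm:main} applies unchanged to any small $R$-linear category with
flat hom-modules, and shows that $gf=\mathrm{id}$ there. In
\cite[Remark~4.4]{AS} the full bijection is asserted in this generality, but
Example~\ref{ex:flat} shows that $f$ need not be surjective.
\end{remark}

\section{Two counterexamples}\label{sec:examples}

The first example shows that closure under summands is not enough in the
definition of $f$. The calculation is the usual obstruction to lifting a module
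from $\ZZ/5$ to $\ZZ/25$, that is, an Eisenbud operator~\cite{Ei}.

\begin{example}\label{ex:add}
Let $R=\ZZ$, let $p=(5)$, and let $C$ be a cyclic group of order five with
generator $1+x$. In $\ZZ C$ we have
\[
x^5=-5xw,\qquad w=1+2x+2x^2+x^3.
\]
We claim that the module $Y=\FF_5[x]/(x^2)$ over $\FF_5C=\FF_5[x]/(x^5)$ is not a
summand of $i_p^*X$ for any $X\in\D(\ZZ C)$.

Suppose that it is, with $X$ semi-free. The module $Y$ has a free resolution $Q$
whose terms have rank one and whose differentials are $x^2,x^3,x^2,\dots$. There
are then chain maps $Q\to X/5X\xrightarrow{r}Y$ whose composite is the
augmentation. Lift the images of the first three generators of $Q$ to elements
$u_j\in X_j$. Then $r(u_0)=1$, and
\[
\partial u_1=x^2u_0+5a,\qquad \partial u_2=x^3u_1+5b
\]
for some $a\in X_0$ and $b\in X_1$. Hence
$0=\partial^2u_2=5(-xwu_0+x^3a+\partial b)$. Cancelling $5$ and applying $r$ gives
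$x=0$ in $Y$, which is false.

Thus $\add(i_p^*\D(\ZZ C))$ contains the generator $\FF_5C$ but not $Y$, so it is
not localizing. Moreover $i_p^*i_{p*}Y$ is not a sum of suspensions of $Y$ in
$\D(\FF_5C)$. The isomorphism in \cite[Lemma~3.7]{AS} uses the $k(p)$-structure on
one factor of $k(p)\lotimes_Rk(p)$, whereas base change uses the other.
\end{example}

The second example shows that Proposition~\ref{prop:fibre} is not a formal
consequence of flatness.

\begin{example}\label{ex:flat}
Let $R=\QQ[\eps]/(\eps^2)$, with residue map $i\colon R\to\QQ$. Let $A$ be the
$R$-linear category on three objects whose modules are the diagrams
\[
M(0)\xrightarrow{a}M(1)\xrightarrow{b}M(2),\qquad
s\colon M(1)\to M(0),\qquad t\colon M(2)\to M(0)
\]
satisfying $ba=0$, $sa=\eps$ and $tb=\eps s$. The only overlap among the relations
is $tba$, which reduces to zero both ways. By the diamond lemma~\cite{Be}, $A$ is
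$R$-free on the three identities and $a,b,s,t,as,at$.

Consider the complexes $X$ over $A/\eps A$ with $X(1)$ and $X(2)$ acyclic. Given a
cycle $x\in X(0)$, choose $u$ and $v$ with $\partial u=ax$ and $\partial v=bu$,
and put
\[
y[x]=[su],\qquad z[x]=[tv].
\]
These are well defined operations on $H_*X(0)$, of degrees one and two. Indeed, if
$x=\partial x_1$, then $u=ax_1+\partial u_1$ and $v=bu_1+\partial v_1$ for some
$u_1,v_1$, so $su$ and $tv$ are boundaries. The operation $z$ is natural and
commutes with suspension and sums. Hence those $X$ for which each element of
$H_*X(0)$ is killed by a power of $z$ form a localizing subcategory. It contains
the module $Y=(\QQ,0,0)$. We show that it does not contain $X=i^*i_*Y$.

Write $X=P/\eps P$ for a projective resolution $P$ of $Y$ over $A$. Then $X(1)$
and $X(2)$ are acyclic, and $H_*X(0)=\Tor^R_*(\QQ,\QQ)$. This has a basis
$e_0,e_1,\dots$ with $\delta e_n=e_{n-1}$, where $e_{-1}=0$ and $\delta$ is the
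connecting map of $0\to X(0)\xrightarrow{\eps}P(0)\to X(0)\to0$. Lift $x,u,v$ to
$P$ and write
\[
\partial x=\eps x',\qquad \partial u=ax-\eps u',\qquad \partial v=bu+\eps v'.
\]
Applying $\partial$ gives $\partial u'\equiv ax'$ and $\partial v'\equiv bu'$
modulo $\eps$, so $u'$ and $v'$ compute $y$ and $z$ on $\delta[x]=[x']$. Since
$\partial(su)=\eps(x-su')$ and $\partial(tv)=\eps(su+tv')$, we get
\[
\delta y=1-y\delta,\qquad \delta z=y+z\delta.
\]
By induction, $ye_n$ is $e_{n+1}$ for even $n$ and $0$ for odd $n$, and
$ze_n=(\lfloor n/2\rfloor+1)e_{n+2}$. So no power of $z$ kills $e_0$, and
$i^*i_*Y\notin\langle Y\rangle$. By~\eqref{eq:f}, every $f(\Lrm)$ is stable under
$i^*i_*$. The section $\langle Y\rangle$ is therefore not in the image of $f$.
\end{example}

\end{document}
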